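\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\ex}{\varepsilon}

\title[Harmonic maps asymptotic to twisted ideal polygons]{A short construction of harmonic maps\\ asymptotic to twisted ideal polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Gupta and Sau: every twisted ideal polygon in $\HH^3$ is the limit set of a harmonic map from $\C$ that has a polynomial Hopf differential and stays a bounded distance from a pleated plane. We build the domain from Euclidean strips and half-planes, and complete a square in the energy. The resulting integral bound gives the existence of the map, its convergence to the sides of the polygon, and the degree of its Hopf differential.
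\end{abstract}

\maketitle

\section{Introduction}

Harmonic maps from the complex plane to the hyperbolic plane relate polynomials to ideal polygons, through the following result of \cite{HTTW}.

\begin{thm}[Han--Tam--Treibergs--Wan]\label{httw}
Every polynomial quadratic differential of degree $n-2\geq 1$ is the Hopf differential of a harmonic diffeomorphism from $\C$ onto the interior of an ideal $n$-gon in $\HH^2$, and every ideal $n$-gon arises in this way.
\end{thm}

In $\HH^3$ the role of the ideal polygon is played by a \textit{twisted ideal polygon}, a closed chain of complete geodesics that need not lie in a plane (see Definition \ref{defn:tip}). The purpose of this article is to give a simpler proof of the following result, which is \cite[Theorem 1.2]{GS1}.

\begin{thm}[Gupta--Sau]\label{main0}
Let $P$ be a twisted ideal polygon in $\HH^3$ with $n\geq 3$ vertices. Then there is a harmonic map $u:\C\to\HH^3$ asymptotic to $P$ whose Hopf differential is $\phi(z)dz^2$, for a polynomial $\phi$ of degree $n-2$.
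\end{thm}

Gupta and Sau modify a map given by Theorem \ref{httw} and run the harmonic map heat flow. They control the flow with heat kernel bounds and a parabolic Harnack inequality, and they study the initial and limiting maps with the decay and geodesic curvature estimates of \cite{HTTW} and \cite{Min2}. The equivariant version in \cite{GS2} also uses the heat flow.\footnote{Our references to \cite{GS1} are to the arXiv version. An erratum is mentioned in \cite{GS2}; we have not consulted it. No result of these papers is used here.}

We shall also recover their more detailed statement \cite[Theorem 1.3]{GS1}, in the following form.

\begin{thm}\label{main}
The map $u$ in Theorem \ref{main0} can be chosen so that
\begin{itemize}
\item[(a)] its image lies in the convex hull $Q$ of the vertices of $P$, and
\item[(b)] it is a bounded distance from a pleated plane map $\Xi$ for $P$ (Definition \ref{defn:pleat}).
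\end{itemize}
Moreover, there is a solution $(v_t)_{t\geq0}$ of the harmonic map heat flow that converges to $u$ uniformly on compact sets, with the following properties. Each $v_t$ is asymptotic to $P$ and has an exponentially decaying tension field, and the distances from $v_t$ to $Q$ and to $\Xi$ are bounded independently of $t$.
\end{thm}

Given (a) and (b), the constant flow $v_t=u$ already satisfies the last assertion. We shall check in \S4 that so does the flow starting from an explicit initial map.

\medskip

The idea of the proof is as follows. Triangulate $P$, take a Euclidean half-plane for each side and a Euclidean strip for each diagonal, and glue these into a copy of $\C$. Consider the piece that belongs to a geodesic $\gamma$, with coordinates $(x,y)$, and let $\pi:\HH^3\to\gamma\cong\R$ be the nearest-point projection. Any map $u$ satisfies
\[
|du|^2-2\,\partial_x(\pi\circ u)+1=|\partial_xu-\nabla\pi|^2+|\partial_yu|^2+\tanh^2 d(u,\gamma).
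\]
The left side differs from $|du|^2$ by a derivative and a constant, so its integral does not increase when we solve a Dirichlet problem. On the right, the first two terms control the local energy and the Hopf differential. The last term keeps the map near $\gamma$. Since the three sides of an ideal triangle have no common endpoint, the solutions of the Dirichlet problem on larger and larger disks cannot escape to infinity.

Apart from this identity, the proofs of Theorem \ref{main0} and of (a) and (b) use only the basic facts about harmonic maps listed in \S2.1. They do not use the heat flow, Theorem \ref{httw}, or the asymptotic estimates of \cite{HTTW,Min2}.

\medskip

Several ingredients come from earlier work. Our domain is a flat variant of Thurston's grafting, which was applied to ideal polygons by Gupta and Mj \cite{GM}. For closed surfaces, Tanigawa \cite{Tan} used Minsky's length-energy inequality \cite{Min1} to show that the map collapsing the grafted part nearly minimizes energy, and Dumas \cite{Dum} deduced estimates for Hopf differentials. The identity above is a pointwise form of that comparison, with the remainder retained. Constructing infinite-energy harmonic maps by exhaustion and energy comparison goes back to Wolf \cite{Wolf}; for targets with polygonal ends in dimension two, see \cite{Gup,Huang,LLX}.

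\section{Preliminaries}

\subsection{Harmonic maps}

Let $u$ be a smooth map from a surface with a conformal metric to $\HH^3$. Its \textit{tension field} is $\tau(u)=\operatorname{tr}\nabla du$, and $u$ is \textit{harmonic} if $\tau(u)=0$. Harmonicity and the energy $\frac12\int|du|^2$ depend only on the conformal structure of the domain. A harmonic map is real-analytic, and its \textit{Hopf differential}, given in a holomorphic coordinate $\zeta=x+iy$ by
\begin{equation}\label{hopf}
\tfrac14\left(|\partial_xu|^2-|\partial_yu|^2-2i\langle\partial_xu,\partial_yu\rangle\right)d\zeta^2,
\end{equation}
is holomorphic. We shall use four standard facts.

\begin{itemize}
\item[(H1)] For any smooth map $v$ from a closed disk to $\HH^3$, there is a harmonic map, smooth up to the boundary, with the same boundary values as $v$ and no greater energy \cite{Ham,HKW}.

\item[(H2)] If $u$ is harmonic on a Euclidean disk, then $|du|^2$ is subharmonic by the Bochner formula \cite{ES}, so its value at the center is at most its mean. Thus local energy bounds give local Lipschitz bounds. By elliptic regularity, a sequence of harmonic maps that has such bounds and is bounded at one point subconverges smoothly on compact sets.

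\item[(H3)] If $u$ is harmonic and $v$ is smooth, then $\Delta\, d(u,v)\geq-|\tau(v)|$ in the weak sense. This follows from the convexity of the distance function; see \cite{SY}.

\item[(H4)] If $u$ is harmonic and $\delta$ is the signed distance from a totally geodesic plane, then $f=\sinh(\delta\circ u)$ satisfies $\Delta f=|du|^2f$. Indeed, in the hyperboloid model $\tau(u)=\Delta u-|du|^2u$, and $\sinh\delta$ is a linear function. The same holds for maps to $\HH^2$, with a geodesic in place of the plane.
\end{itemize}

By \textit{Liouville's theorem} we mean the fact that a subharmonic function on $\C$ that is bounded above is constant.

\subsection{Twisted ideal polygons and pleated planes}

The following notions are those of \cite[\S2.3 and \S3.5.1]{GS1}.

\begin{defn}[Twisted ideal polygon]\label{defn:tip}
Let $\xi_1,\ldots,\xi_n$ be a cyclic sequence in $\partial_\infty\HH^3$ that takes at least three values and has $\xi_i\neq\xi_{i+1}$ for all $i$. The twisted ideal polygon $P$ with these vertices is the chain of geodesics from $\xi_i$ to $\xi_{i+1}$, which are called its sides. A map $u:\C\to\HH^3$ is asymptotic to $P$ if the set of accumulation points of $u(z)$ in $\HH^3\cup\partial_\infty\HH^3$, as $z\to\infty$, is the union of the sides and vertices of $P$.
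\end{defn}

\noindent\textit{Remark.} In \cite{GS1} the accumulation set is only required to be contained in $P$. Note that non-adjacent vertices are allowed to coincide.

\begin{defn}[Pleated plane]\label{defn:pleat}
Let $R_0\subset\HH^2$ be the closed convex region bounded by an ideal $n$-gon $P_0$. A pleated plane for $P$ is a continuous map $\Phi:R_0\to\HH^3$ that embeds each triangle of an ideal triangulation of $R_0$ isometrically, and takes the sides of $P_0$, in order, to those of $P$. A pleated plane map for $P$ is a composition $\Xi=\Phi\circ h$, where $h$ is a harmonic diffeomorphism from $\C$ onto the interior of $R_0$.
\end{defn}

In other words, $\Phi$ bends $R_0$ along the diagonals of the triangulation. It is $1$-Lipschitz, since it preserves the lengths of geodesic segments.

\section{Proof of Theorems \ref{main0} and \ref{main}}

In \S3.1 we construct a flat metric on $\C$ and an explicit initial map $v$. In \S3.2 we introduce the excess of a map, and in \S3.3 we use it to obtain $u$. The proof of Theorem \ref{main0} is completed in \S3.4, and that of Theorem \ref{main} in \S3.5. Throughout, $C$ denotes a constant that may change from line to line.

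\subsection{Construction of the initial map}

\subsubsection{The planar polygon}

The first step is combinatorial (compare \cite[\S5]{GM}).

\begin{lem}
Every twisted ideal polygon $P$ admits a pleated plane $\Phi:R_0\to\HH^3$.
\end{lem}

\begin{proof}
Label the vertices of an abstract $n$-gon by $\xi_1,\ldots,\xi_n$. We claim that it has a triangulation in which each triangle carries three distinct labels. If some label occurs only once, as it does when $n=3$, join that vertex to all the others. Otherwise choose $i$ with $\xi_{i-1}\neq\xi_{i+1}$, which is possible because there are at least three labels, and cut off the triangle $(i-1,i,i+1)$. The remaining polygon has the same set of labels, and its adjacent labels are distinct. The claim follows by induction.

Each triangle now determines an ideal triangle in $\HH^3$. Lay out isometric copies of these in $\HH^2$ one at a time, placing neighbors on opposite sides of their common edge and matching the points of that edge as they are matched in $\HH^3$. The union is $R_0$, and $\Phi$ sends each copy back to its original.
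\end{proof}

We fix such a $\Phi$. An \textit{edge} will mean a side or a diagonal of the triangulation of $R_0$. For an edge $e$, let $\gamma_e$ be the geodesic $\Phi(e)$.

\subsubsection{The domain}

To each edge $e$ we assign a Euclidean \textit{cell}
\[
S_e=e\times[0,\infty)\ \text{ if $e$ is a side},\qquad S_e=e\times[0,1]\ \text{ if $e$ is a diagonal}.
\]
Thus $S_e$ has one boundary line for each triangle adjacent to $e$, and we regard this line as a side of that triangle.

The inscribed circle of an ideal triangle touches each side once, and cuts the three sides into six rays. The two rays that end at a given vertex are matched isometrically by the horocycles centered there. Glue the boundary lines of the cells by these matchings, and call the result $X$.

Each triangle gives three rays in $X$, issuing from a cone point of angle $3\pi$. So $X$ is a complete flat surface with $n-2$ cone points. It is simply connected, because the midlines of the strips cut it into contractible pieces that are joined in the pattern of a tree.

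Orient $X$, and choose on each cell a holomorphic isometric coordinate $\zeta=x+iy$ in which $x$ is arclength along $e$. This also parametrizes $\gamma_e$. Transition maps have the form $\zeta\mapsto\pm\zeta+c$, so $d\zeta^2$ is a holomorphic quadratic differential on $X$, with a simple zero at each cone point. The next fact is classical; we include a proof, adapted from \cite[\S9]{Oss}.

\begin{lem}
There is a biholomorphism $X\cong\C$ under which $d\zeta^2=q(z)dz^2$, for a polynomial $q$ of degree $n-2$.
\end{lem}

\begin{proof}
By uniformization we may take $X$ to be the unit disk or $\C$. Write $q=pe^{2g}$, where $p$ is a polynomial of degree $n-2$ and $g$ is holomorphic, and put $G(z)=\int_0^zs^ne^{g(s)}ds$. The only critical point of $G$ is $0$, and $G(0)=0$.

For $|z|\geq\frac12$ we have $|q|^{1/2}\leq C|G'|$, so by completeness $G$ takes every divergent path to a path of infinite length. Hence a lift under $G$ of a smooth compact path in $\C^*$ cannot diverge, and can always be continued. It follows that $G:X\setminus G^{-1}(0)\to\C^*$ is a covering. Its domain therefore has cyclic fundamental group, which forces $G^{-1}(0)=\{0\}$. Now $G^{1/(n+1)}$ is single-valued with a simple zero, and restricts to a covering $X\setminus\{0\}\to\C^*$ of degree one. So it is a biholomorphism $X\to\C$. Thus $X=\C$, the function $G$ is a multiple of $z^{n+1}$, and $g$ is constant.
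\end{proof}

From now on $X=\C$. Unless stated otherwise, norms and areas refer to the flat metric $|q||dz|^2$. Put
\[
r(z)=(1+|z|^2)^{n/4},
\]
which is comparable to $1$ plus the flat distance from $0$ to $z$.

\subsubsection{The map}

Let $\kappa:\C\to R_0$ be the \textit{collapsing map}, which projects each cell $S_e$ to $e$. Thus $\Phi\kappa(x,y)=\gamma_e(x)$ on $S_e$. Where cells meet, the possible values of $\kappa$ are within distance $1$ of each other, and any of them may be used. We shall smooth out these jumps.

Each of the $3(n-2)$ rays is the axis of a half-strip $\{x>0,\ |y|<\frac14\}$, in flat coordinates centered at its cone point, and these half-strips are disjoint. Fix one of them. Choose the upper half-space model $\HH^3=\{(w,s)\in\C\times\R^+\}$ so that the corresponding triangle has vertices $0,1,\infty$, with the ray heading to $\infty$ and the side over $0$ belonging to $y<0$. The inscribed circle touches the vertical sides at height $1$. So $\Phi\kappa=(0,e^x)$ for $y<0$, and $\Phi\kappa=(1,e^x)$ for $y>0$. On this half-strip we define
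\begin{equation}\label{model}
v(x,y)=(\chi(y),e^x),
\end{equation}
where $\chi:\R\to[0,1]$ is smooth, equal to $0$ for $y\leq-\frac15$ and to $1$ for $y\geq\frac15$. Off the half-strips, put $v=\Phi\kappa$. This map is smooth outside the closed $\frac14$-neighborhoods of the cone points. We alter it on a compact set to obtain a smooth map $v:\C\to\HH^3$.

For the map \eqref{model} we have $d(v,\Phi\kappa)\leq e^{-x}$. Its tension field has components
\[
\Delta w-\frac{2}{s}\nabla w\cdot\nabla s=\chi'',\qquad
\Delta s+\frac{|\nabla w|^2-|\nabla s|^2}{s}=(\chi')^2e^{-x},
\]
and hence hyperbolic norm $O(e^{-x})$. Since $r\leq C(1+x)$ on the half-strips, there is $a>0$ such that
\begin{equation}\label{decay}
d(v,\Phi\kappa)+|\tau(v)|\leq Ce^{-ar}\quad\text{outside a compact set}.
\end{equation}

\subsection{The excess}

For $p\in\HH^3$, let $\rho_e(p)=d(p,\gamma_e)$, and define $\pi_e(p)\in\R$ so that $\gamma_e(\pi_e(p))$ is the point of $\gamma_e$ nearest to $p$. In Fermi coordinates about $\gamma_e$ the hyperbolic metric is $\cosh^2\!\rho_e\,d\pi_e^2+d\rho_e^2+\sinh^2\!\rho_e\,d\theta^2$, so
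\[
|\nabla\pi_e|^2=\cosh^{-2}\rho_e=1-\tanh^2\rho_e.
\]

\begin{defn}[Excess]
The excess density of a locally Lipschitz map $u:\C\to\HH^3$ is given almost everywhere on $S_e$ by
\begin{equation}\label{excess}
\begin{split}
\ex(u)&=|du|^2-2\,\partial_x(\pi_e\circ u)+1\\
&=|\partial_xu-\nabla\pi_e|^2+|\partial_yu|^2+\tanh^2\rho_e(u).
\end{split}
\end{equation}
The excess of $u$ is $\Ex(u)=\int_\C\ex(u)\,dx\,dy\in[0,\infty]$.
\end{defn}

Since $|\nabla\pi_e|\leq1$, the first line of \eqref{excess} gives
\begin{equation}\label{lower}
(|\partial_xu|-1)^2+|\partial_yu|^2\leq\ex(u),\qquad\text{and so}\qquad |du|^2\leq2\ex(u)+2.
\end{equation}

\begin{lem}
The excess $A:=\Ex(v)$ of the initial map is finite.
\end{lem}

\begin{proof}
A compact set contributes a finite amount, since $v$ is smooth and energy is conformally invariant. On the open set where $v$ locally agrees with $\gamma_e(x)$, the density vanishes. It remains to consider \eqref{model}. For $y<0$ we have $\pi_e(w,s)=\frac12\log(|w|^2+s^2)$, so
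\[
\ex(v)=(\chi')^2e^{-2x}+\frac{2\chi^2}{\chi^2+e^{2x}}\leq Ce^{-2x}.
\]
The same holds for $y>0$, with $1-\chi$ in place of $\chi$. This is integrable over a half-strip.
\end{proof}

\subsection{Existence of the harmonic map}

For an integer $k\geq2$, let $u_k:\C\to\HH^3$ be the map that equals $v$ outside the disk $D_k=\{|z|\leq k\}$, and is the harmonic map given by (H1) on $D_k$.

\begin{prop}\label{exist}
A subsequence of $(u_k)$ converges smoothly on compact sets to a harmonic map $u:\C\to\HH^3$ with $\Ex(u)\leq A$.
\end{prop}

\begin{proof}
On each horizontal line in the interior of $S_e$, the function $\pi_e\circ u_k-\pi_e\circ v$ is Lipschitz with compact support, so its derivative has integral zero. By the first line of \eqref{excess},
\[
\Ex(u_k)-\Ex(v)=\int_{D_k}\left(|du_k|^2-|dv|^2\right)\leq0.
\]
Thus $\Ex(u_k)\leq A$, and \eqref{lower} bounds the energy of $u_k$ on each compact set. By (H2), applied in the coordinate $z$, the maps $u_k$ are uniformly Lipschitz on each compact set for large $k$.

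In each cell $S_e$ fix a compact set of area greater than $2A$. By the second line of \eqref{excess}, for every $k$ this set contains a point where $\tanh^2\rho_e(u_k)\leq\frac12$. The Lipschitz bound then gives
\[
d(u_k(0),\gamma_e)\leq C\quad\text{for all edges $e$ and all large $k$}.
\]
If the points $u_k(0)$ accumulated at an ideal point, that point would be an endpoint of every $\gamma_e$. This is impossible, since three of these geodesics bound an ideal triangle. So $u_k(0)$ is bounded, and (H2) gives a convergent subsequence. Fatou's lemma gives $\Ex(u)\leq A$.
\end{proof}

\begin{lem}\label{bounded}
There is a constant $M$ such that $d(u,\Phi\kappa)\leq M$ on $\C$.
\end{lem}

\begin{proof}
In this proof we use the metric $|dz|^2$, which multiplies the tension field by $|q|$. By \eqref{decay}, there is $C_0$ such that $|\tau(v)|\leq C_0|z|^{-3}=\Delta(C_0/|z|)$ for $|z|\geq1$. By (H3), the function $d(u_k,v)+C_0/|z|$ is subharmonic on $1<|z|<k$. Since $u_k=v$ on $|z|=k$, on this annulus we have
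\[
d(u_k,v)\leq\max_{|z|=1}d(u_k,v)+C_0.
\]
Passing to the limit shows that $d(u,v)$ is bounded, and so is $d(v,\Phi\kappa)$ by \eqref{decay}.
\end{proof}

\subsection{The Hopf differential and the asymptotics}

Every point at distance more than $\frac14$ from the cone points is the center of a Euclidean disk of radius $\frac14$. So (H2), \eqref{lower} and the bound $\Ex(u)\leq A$ give
\begin{equation}\label{lip}
|du|\leq C\quad\text{outside a compact set}.
\end{equation}

\begin{lem}
The Hopf differential $\phi(z)dz^2$ of $u$ is polynomial of degree $n-2$.
\end{lem}

\begin{proof}
By \eqref{hopf}, \eqref{lip} and \eqref{lower}, there is $R$ such that for $|z|>R$,
\[
\left|\frac{4\phi}{q}-1\right|^2=\Big||\partial_xu|^2-1-|\partial_yu|^2-2i\langle\partial_xu,\partial_yu\rangle\Big|^2\leq C\ex(u).
\]
The flat area form is $|q|$ times Lebesgue measure, so $|4\phi-q|^2|z|^{2-n}$ is Lebesgue integrable on $|z|>R$. Write the entire function $4\phi-q$ as $\sum c_jz^j$. By Parseval's identity,
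\[
\sum_{j\geq0}|c_j|^2\int_R^\infty s^{2j+3-n}\,ds<\infty.
\]
Hence $c_j=0$ for all $j\geq\frac n2-2$. So $4\phi$ is a polynomial with the same leading term as $q$.
\end{proof}

\begin{lem}\label{asymp}
For each edge $e$, we have $\rho_e(u(z))\to0$ as $z\to\infty$ in $S_e$. The map $u$ is asymptotic to $P$.
\end{lem}

\begin{proof}
On $S_e$ the function $\tanh^2\rho_e(u)$ is integrable by \eqref{excess}, and uniformly continuous by \eqref{lip}. So it tends to zero at infinity.

Any divergent sequence in $\C$ has a subsequence $(x_j,y_j)$ in a single cell $S_e$ such that either $x_j\to\pm\infty$, or $x_j$ is bounded and $e$ is a side. By Lemma \ref{bounded}, $u(x_j,y_j)$ is within $M$ of $\gamma_e(x_j)$. In the first case it converges to an endpoint of $\gamma_e$, which is a vertex of $P$. In the second case it stays bounded, and accumulates only on the side $\gamma_e$.

Conversely, let $e$ be a side and $b\in\R$. Since $|\pi_e(u(x,y))-x|\leq M$, every horizontal line of $S_e$ contains a point where $\pi_e\circ u=b$. As the line moves to infinity, the images of these points converge to $\gamma_e(b)$. The accumulation set is closed, so it contains the vertices as well.
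\end{proof}

This completes the proof of Theorem \ref{main0}.

\subsection{The convex hull and the pleated plane}

\begin{lem}\label{hull}
The image of $u$ lies in $Q$.
\end{lem}

\begin{proof}
Let $\{\delta\leq0\}$ be a half-space containing $Q$, and let $f$ be as in (H4). Every $\gamma_e$ lies in $Q$, so the subharmonic function $\max(f,0)$ tends to zero at infinity by Lemma \ref{asymp}. It therefore vanishes. The lemma follows, since $Q$ is an intersection of half-spaces.
\end{proof}

The flat surface and the map $\kappa$ depend only on the triangulated region $R_0$. So we can repeat the construction on the same domain, replacing $P$ by $P_0$ and $\Phi$ by the inclusion $R_0\subset\HH^2\subset\HH^3$. After enlarging $M$, we obtain a harmonic map $h:\C\to R_0$ that satisfies $d(h,\kappa)\leq M$ and the conclusions of Lemma \ref{asymp} for $P_0$. The next argument adapts Kneser's proof of the Rad\'o--Kneser--Choquet theorem (see \cite[Chapter 3]{Dur}).

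\begin{lem}\label{diffeo}
The map $h$ is a diffeomorphism onto the interior of $R_0$.
\end{lem}

\begin{proof}
For a geodesic $L\subset\HH^2$ with signed distance $\delta$, put $f=\sinh(\delta\circ h)$. Since $h$ accumulates on all of $P_0$, we have $f\not\equiv0$. If $L$ is a side of $P_0$, then $f$ does not change sign, so it has no zeros by (H4) and the strong maximum principle. Thus $h$ maps into the interior of $R_0$. As a map to the interior it is proper, being asymptotic to $P_0$. It suffices to show that $dh$ is everywhere invertible, for then $h$ is a covering of a simply connected domain.

We claim that if $L$ meets $h(\C)$, then $\{f>0\}$ is connected. The vertices of $P_0$ strictly on the positive side of $L$ are consecutive. At each of them choose a small horocyclic cusp $B_i\subset R_0$ on which $\delta>M$. The set $V_i=\kappa^{-1}(B_i)$ is connected, being a chain of half-strips between two quarter-planes, and $f>0$ on it. The side $e$ joining two consecutive such vertices is at a positive distance from $L$. By Lemma \ref{asymp}, a horizontal line far out in $S_e$ lies in $\{f>0\}$, and this line joins $V_i$ to $V_{i+1}$. So all the $V_i$ lie in one component of $\{f>0\}$.

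Now $\delta$ is bounded above on $R_0\setminus\bigcup B_i$, so $f$ is bounded above off $\bigcup V_i$. If $U$ were another component, the function equal to $f$ on $U$ and to zero elsewhere would be bounded, subharmonic and non-constant. This contradicts Liouville's theorem and proves the claim. In the same way, $\{f<0\}$ is connected.

Suppose that $dh$ is singular at $z_0$. Choose $L$ through $h(z_0)$ so that its tangent line contains the image of $dh_{z_0}$. Then $f$ and $df$ vanish at $z_0$. By (H4), the lowest-order term of the analytic function $f$ at $z_0$ is a homogeneous harmonic polynomial of degree at least $2$. So there are four short segments issuing from $z_0$ on which $f$ has the signs $+,-,+,-$ in cyclic order. Joining the two positive segments within $\{f>0\}$ gives a Jordan curve in $\{f>0\}\cup\{z_0\}$ that separates the two negative segments. This contradicts the connectedness of $\{f<0\}$.
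\end{proof}

Thus $\Xi=\Phi\circ h$ is a pleated plane map for $P$. Since $\Phi$ is $1$-Lipschitz,
\[
d(u,\Xi)\leq d(u,\Phi\kappa)+d(\kappa,h)\leq2M.
\]
Together with Lemma \ref{hull}, this proves (a) and (b). Taking $v_t=u$ completes the proof of Theorem \ref{main}.

\medskip

\noindent\textit{Remark.} The strips cannot be left out of the construction. Let $P$ have vertices $\infty,0,\infty,1$, and shrink the width of the one strip to zero. Then $d\zeta^2=z^2dz^2$ in a suitable coordinate, and $\Phi\kappa$ has height $\exp\operatorname{Re}(z^2/2)$. A harmonic map $(w,s)$ satisfies $\Delta\log s=-|\nabla w|^2/s^2$. If it were a bounded distance from $\Phi\kappa$, then $\operatorname{Re}(z^2/2)-\log s$ would be bounded and subharmonic, hence constant. Then $w$ would be constant, and the map could not approach both $0$ and $1$. In this example all four sides end at $\infty$, and it is the diagonal that prevents escape in Proposition \ref{exist}.

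\section{The heat flow from the initial map}

In this final section we show that the heat flow starting from the explicit map $v$ also has the properties in Theorem \ref{main}. Nothing above depends on this.

Equip $\C$ with any smooth conformal metric that equals $|p(z)||dz|^2$ outside a compact set, where $p$ is a polynomial of degree $n-2$. This includes the smoothed Hopf differential metric of $h$, which is the choice made in \cite{GS1}. The estimate \eqref{decay} still holds, $r$ is comparable to $1$ plus the distance from $0$, and $|\nabla r|$ and $|\Delta r|$ are bounded.

Consequently, for a bounded function $V\geq0$, the operator $\partial_t-\Delta+V$ obeys the maximum principle for functions that are bounded on finite time intervals. To see this, subtract a small multiple of the proper supersolution $r+Ct$.

We use the following existence theorem of J.~Wang \cite[Theorem 3.1]{Wang}. Let $v$ be a $C^2$ map between complete Riemannian manifolds, where the target has non-positive curvature, and let $e^{t\Delta}$ be the heat semigroup of the domain. If $e^{t\Delta}|\tau(v)|^2$ is finite everywhere for all $t>0$, then the equation $\partial_tv_t=\tau(v_t)$ with $v_0=v$ has a solution for all $t\geq0$, and $|\tau(v_t)|^2\leq e^{t\Delta}|\tau(v)|^2$.

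\begin{prop}
The heat flow $(v_t)$ starting from the map $v$ of \S3.1 exists for all time and has all the properties stated in Theorem \ref{main}.
\end{prop}

\begin{proof}
Wang's theorem applies by \eqref{decay}. For large $C$, the function $e^{Ct-2ar}$ is a supersolution of the heat equation, so $|\tau(v_t)|^2\leq Ce^{Ct-2ar}$. This is the exponential decay. Integrating in time and using \eqref{decay}, we see that $d(v_t,\Phi\kappa)$ is bounded on finite time intervals, and tends to zero as $z\to\infty$. Hence $v_t$ is asymptotic to $P$, by the last two paragraphs of the proof of Lemma \ref{asymp}.

Put $\ell=d(v_t,u)$ and $\eta=\cosh\ell-1$. By Lemma \ref{bounded}, $\eta$ is bounded on finite time intervals. At a given point, take a geodesic through the values of $v_t$ and $u$. Let $\alpha,\beta$ be the components of $dv_t,du$ along it, and $\alpha^\perp,\beta^\perp$ their normal components. In the hyperboloid model $\cosh\ell=-\langle v_t,u\rangle$, so
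\begin{align*}
(\Delta-\partial_t)\eta&=\left(|dv_t|^2+|du|^2\right)\cosh\ell-2\langle dv_t,du\rangle\\
&=|\alpha-\beta|^2\cosh\ell+|\alpha^\perp-\beta^\perp|^2+\left(|\alpha^\perp|^2+|\beta^\perp|^2\right)\eta\ \geq\ \lambda\eta,
\end{align*}
where $\lambda=\min_{|\nu|=1}|du(\nu)|^2$. The last inequality holds because the linear form $\beta$ has a non-trivial kernel.

A harmonic map from a connected domain that has rank at most one everywhere has its image in a geodesic \cite{Sam}. Since $u$ is asymptotic to $P$, it follows that $\lambda\not\equiv0$. Choose a smooth, compactly supported $V\not\equiv0$ with $0\leq V\leq\lambda$, and let $\omega_t$ be the bounded solution of $\partial_t\omega=\Delta\omega-V\omega$ with $\omega_0=1$. By the maximum principle, $\omega_t$ is non-negative and non-increasing in $t$, and
\[
\eta\leq C\omega_t\leq C.
\]
So $d(v_t,u)$ is bounded independently of $t$. By (a) and (b), so are the distances from $v_t$ to $Q$ and to $\Xi$.

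Finally, $\omega_t$ decreases to a bounded non-negative solution of $\Delta\omega=V\omega$. This limit is constant by Liouville's theorem, and is zero since $V\not\equiv0$. By Dini's theorem $\omega_t\to0$ uniformly on compact sets, and hence $v_t\to u$ uniformly on compact sets.
\end{proof}

\end{document}
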